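\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
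\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ram}{Ram}

\title{Rational self-maps with a regular iterate in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective variety of dimension $n$ that is smooth or, more generally, of klt type. We prove that if a rational self-map $\Phi$ of $X$ has a regular int-amplified iterate, then $\Phi^{\ell(n)}$ is regular. The integer $\ell(n)$ depends only on $n$ and is optimal for $n\ge2$. The main step is a structure theorem for int-amplified endomorphisms of such varieties: the totally periodic divisorial valuations with a given multiplier form a convex cone of dimension at most $n$ modulo a finite group, and the endomorphism acts linearly on this cone.
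\end{abstract}
\maketitle

\section{Introduction}

A rational self-map is \emph{eventually regular} if one of its iterates is a morphism. Bell, Ghioca, and Reichstein \cite{BGR} studied these maps on semiabelian varieties. Saleh \cite{Sal} then proved that if a self-map $\Phi$ of a smooth projective surface has a regular non-invertible iterate, then $\Phi^i$ is regular for some $i\in\{1,2,3,4,6,8,12\}$. Saleh asked whether such a bound exists on other varieties, and whether it can depend on the dimension alone \cite[Question 1.10 and Remark 1.12]{Sal}. The proof for surfaces relies on their classification and on the valuative tree.

Beyond dimension two, non-invertibility is not enough, even for maps with no invariant rational function (see Example \ref{ex:noninv}). We answer the question for maps that expand in every direction. An endomorphism $f$ of a projective variety is \emph{int-amplified} if $f^*H-H$ is ample for some ample divisor $H$. This class contains all polarized endomorphisms, and hence all non-invertible surjective endomorphisms of normal varieties of Picard number one. A normal variety $X$ is of \emph{klt type} if $(X,\Delta)$ is klt for some effective $\Q$-divisor $\Delta$. Let
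\[
\ell(n):=\operatorname{lcm}\{\text{orders of the torsion elements of }\GL_r(\Q)/\Q_{>0}\ :\ 1\le r\le n\}.
\]

\begin{theorem}\label{thm:main}
Let $X$ be a projective variety of dimension $n$ over $\C$ that is smooth or, more generally, of klt type. Let $\Phi:X\dra X$ be a dominant rational map such that $\Phi^k$ is an int-amplified endomorphism for some $k\ge1$. Then $\Phi^{\ell(n)}$ is regular. For $n\ge2$, no smaller exponent has this property, even for smooth $X$.
\end{theorem}

\begin{remark}\label{rem:ell}
Equivalently, $\ell(n)$ is the least $\ell$ such that $\lambda^\ell\in\Q_{>0}$ for every algebraic number $\lambda$ of degree $r\le n$ with a power in $\Q_{>0}$. For such a number, $\lambda^r/|\mathrm{Nm}(\lambda)|$ is a root of unity in $\Q(\lambda)$. Hence $\ell(n)$ is finite, and $\ell(2)=\ell(3)=24$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} fails with this constant for arbitrary normal varieties (see Example \ref{ex:seven}), and we do not decide whether a larger constant works for them. For surfaces, \cite{Sal} also treats maps that are not int-amplified.
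\end{remark}

The divisors contracted or extracted by an eventually regular map are totally periodic under the regular iterate, so the main problem is to understand such divisors on all birational models at once. Write $f_*v=v\circ f^*$ for a valuation $v$ of $\C(X)$. A divisorial valuation $v$ is \emph{totally periodic with multiplier $c>0$} if, for some $k\ge1$, we have $f^k_*v=c^kv$ and $v$ is the only preimage of $c^kv$ under $f^k_*$. Let $\cE_c(f)$ be the set of these valuations, including the trivial one.

\begin{theorem}\label{thm:structure}
Let $f$ be an int-amplified endomorphism of a complex projective variety $X$ of klt type and dimension $n$, and let $c>0$. There exist
\begin{itemize}
\item a convex cone $C\subseteq\Q^r$ with $r\le n$,
\item a finite group $W\subset\GL_r(\Q)$ preserving $C$,
\item a matrix $A\in\GL_r(\Q)$ that preserves $C$, normalizes $W$, and satisfies $A^m=c^m\,\mathrm{Id}$ for some $m\ge1$,
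\end{itemize}
and a $\Q_{>0}$-homogeneous bijection $C/W\to\cE_c(f)$, $\eta\mapsto v_\eta$, such that $f_*v_\eta=v_{A\eta}$. For each $h\in\C(X)^*$, the function $\eta\mapsto v_\eta(h)$ is piecewise linear on every finitely generated subcone of $C$.
\end{theorem}

Thus $f$ acts on $\cE_c(f)$ in the way a finite quotient of a monomial map acts on monomial valuations, although no torus action is assumed. Since $A^{\ell(n)}$ is a positive scalar, we get the next corollary.

\begin{corollary}\label{cor:period}
In the situation of Theorem \ref{thm:structure}, we have $f_*^{\ell(n)}v=c^{\ell(n)}v$ for every $v\in\cE_c(f)$. In particular, if $D\subset X$ is a prime divisor with $f^{-k}(D)=D$ for some $k\ge1$, then $f^{-\ell(n)}(D)=D$.
\end{corollary}

\begin{remark}
For $X=\bP^1$ this is the classical fact that a rational function of degree at least two with a polynomial iterate has a polynomial second iterate. The closest predecessor of Theorem \ref{thm:structure} is the description by Favre and Jonsson \cite[Proposition 5.3]{FJ} of a segment of totally invariant valuations for polynomial maps of $\C^2$; see also \cite{CX}. In higher dimension, Zhong \cite{Zho} bounds the number of totally invariant prime divisors by $n+\rho(X)$ under mild assumptions on the singularities, and Chang and Luo \cite{CL} bound the degrees of totally periodic subvarieties of a smooth $X$. These bounds depend on $X$, and they do not count divisors on higher models. On $\bP^n$, totally invariant subvarieties are linear by a theorem of Luo and Meng \cite{LM}. Yoshikawa \cite{Yos26} constructs divisorial eigenvaluations over certain totally invariant subvarieties.
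\end{remark}

The equivariant minimal model program of Meng and Zhang \cite{MZ,Men} requires passing to an unspecified iterate. We obtain a uniform version of one of its consequences. It applies in particular to smooth rationally connected varieties, by \cite[Corollary 1.4]{Yos21}.

\begin{corollary}\label{cor:fano}
Let $X$ be a projective variety of Fano type and dimension $n$ that admits an int-amplified endomorphism. For every surjective endomorphism $g$ of $X$, the action of $g^{\ell(n)}$ on $N^1(X)$ is diagonalizable with positive integer eigenvalues.
\end{corollary}

We also give a negative answer to the question on smooth models in \cite[Question 7.2]{Sal} (see Example \ref{ex:smooth}).

\subsection{Proof strategy for Theorem \ref{thm:structure}}
A polynomial in one variable becomes a power map in its B\"ottcher coordinate; see \cite{BJ,BEK} for analytic versions in several variables. We use a formal analog, which we call a \emph{chart}. It expands sections of line bundles on $X$ as Laurent series in several variables. The weights for which all of these series have a lowest-order part form a convex cone, and each such weight defines a valuation.

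We choose a chart with as many variables as possible. The key point (Proposition \ref{prop:key}) is that it accounts for every valuation in $\cE_c(f)$. To prove this, we degenerate $X$ along two valuations simultaneously and construct formal B\"ottcher coordinates at a generic point of the central fiber. The group $W$ is the symmetry group of the chart. It is finite because sections that vanish to the greatest possible order have finite expansions.

Degenerations along several valuations come from K-stability and the moduli theory of Calabi--Yau pairs \cite{BX,ABB,BL}. The boundaries in Lemma \ref{lem:boundary} are a variant of Yoshikawa's ramification series \cite[Section 3]{Yos26}. Our use of the trace is in the spirit of \cite{KT,CL}.

\subsection{Proof strategy for Theorem \ref{thm:main}}
We lift $\Phi$ to an endomorphism $F$ of a model $\hat X\to X$. An iterate of $F$ descends to $X$ once it preserves the subspace $N^1(X)$ of $N^1(\hat X)$. Corollary \ref{cor:period} controls $F^*$ on the classes of totally periodic divisors. Modulo these classes and those coming from a quotient of an abelian variety, at most $n$ dimensions remain. This bounds the roots of unity that can occur.

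\subsection{Notation and terminology}
Varieties are defined over $\C$, and $N^1(X)$ has rational coefficients. Valuations are real and trivial on $\C$. A valuation is \emph{divisorial} if it equals $t\ord_D$ for a prime divisor $D$ on some model and some $t\in\Q_{\ge0}$; in particular, we allow the trivial valuation. For a section $s$ of a line bundle, $v(s)$ is the value of a local equation of $s$ at the center of $v$. We write $\gr_v$ for the associated graded ring, and $\Gr_vE$ for the fraction field of $\gr_vE$ when $E$ is a field. The log discrepancy of $D$ with respect to $(X,\Delta)$ is $a(D,\Delta)$.

\subsection{Outline of the paper}
Section \ref{sec:examples} contains examples. Sections \ref{sec:facts} and \ref{sec:towers} collect facts about endomorphisms and valuations. Charts are introduced in Section \ref{sec:charts}, the key proposition is proved in Section \ref{sec:key}, and the finiteness of $W$ in Section \ref{sec:W}. We finish the proofs in Section \ref{sec:proofs}.

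\section{Examples}\label{sec:examples}

\begin{example}\label{ex:sharp}
Let $2\le r\le n$, and let $A\in\GL_r(\Q)$ have order $m$ modulo $\Q_{>0}$. After a general change of basis, none of the vectors $A^ie_1$ with $0<i<m$ lies on a ray of the fan of $\bP^r$. After scaling, $A$ is integral and $A^m=q\,\mathrm{Id}$ with $q>1$. The $i$-th iterate of the monomial map of $\bP^r$ with matrix $A$ is a power map if $m\mid i$. Otherwise it contracts a hyperplane, so it is not regular. Taking the product with a power map of $\bP^{n-r}$ proves the last assertion of Theorem \ref{thm:main}.
\end{example}

\begin{example}\label{ex:noninv}
We combine \cite[Examples 2.8 and 2.9]{Sal}. Let $E$ be an elliptic curve. For arbitrarily large $k$, there is a loxodromic automorphism $h$ of the variety $E^2$ for which the origin has exact period $k$. On the fixed threefold $\mathrm{Bl}_0(E^2)\times\bP^1$, the first regular iterate of $(h,z^2)$ is the $k$-th, and it is not invertible. An invariant rational function is constant on the fibers over a dense set of periodic points of $h$. So it comes from $E^2$, and is therefore constant.
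\end{example}

\begin{example}\label{ex:seven}
The Jacobian $Z$ of the Klein quartic contains an elliptic curve $E$ and has an automorphism $\sigma$ whose eigenvalues are primitive seventh roots of unity. Let $L$ be ample, symmetric and $\sigma$-invariant. Then $2\sigma$ lifts to a polarized endomorphism $F$ of $\bP(\OO_Z\oplus L)$. Contract the translates of $E$ in the negative section to get a normal projective fourfold. The map $F^i$ descends to it exactly when $\sigma^i(E)=E$, that is, when $7\mid i$. But $7\nmid\ell(4)$ by Remark \ref{rem:ell}.
\end{example}

\begin{example}\label{ex:W}
Let $f$ be the $q$-th power map of a projective toric variety. A totally periodic valuation is invariant under the deck groups of all iterates, so it is monomial. Thus $\cE_q(f)=\Q^n$. On the quotient of $(\bP^1)^2$ by $(x,y)\mapsto(x^{-1},y^{-1})$ we get $\Q^2/\{\pm1\}$, so the group $W$ is needed in Theorem \ref{thm:structure}. For a general polynomial on $\bP^1$, the cone is a half-line.
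\end{example}

\begin{example}\label{ex:smooth}
Let $\Phi(x,y)=(x^3y,x^{-3}y^3)$, whose twelfth iterate is a power map of $\bP^2$ \cite[Example 2.3]{Sal}. Suppose that $\Phi$ lifts to an endomorphism of a smooth projective model $\hat X\to\bP^2$. The exceptional curves are totally periodic, so $\hat X$ is toric by Example \ref{ex:W}. The matrix $A$ of $\Phi$ permutes the cones of its fan. Let $u_i$ be the primitive generators of the rays in cyclic order, and let $Au_i$ be $c_i$ times a primitive vector. Smoothness gives $c_ic_{i+1}=\det A$, so the $c_i$ take at most two values. However,
\[
A(1,0)=3(1,-1),\qquad A(1,-1)=2(1,-3),\qquad A(1,-3)=12(0,-1).
\]
Hence no such $\hat X$ exists.
\end{example}

\section{Facts about int-amplified endomorphisms}\label{sec:facts}

\begin{theorem}\label{thm:meng}
Let $f$ be a surjective endomorphism of a normal projective variety $X$.
\begin{enumerate}
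\item[(a)] $f$ is int-amplified if and only if all eigenvalues of $f^*$ on $N^1(X)$ have modulus greater than $1$, if and only if $f^*H-H$ is big for some big Cartier divisor $H$.
\item[(b)] Suppose that $X$ is $\Q$-factorial and klt and that $f$ is int-amplified. There is a sequence $X=X_1\dra\cdots\dra X_t=B$ of divisorial contractions, flips and Fano contractions of extremal rays such that an iterate of $f$ descends to every $X_i$. The map $X\to B$ is an equidimensional morphism, and $B$ has a finite cover, \'etale in codimension one, by an abelian variety (possibly a point).
\item[(c)] If $X$ is of klt type, then an iterate of $f$ lifts to a small $\Q$-factorialization of $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a) and (b), see \cite[Theorems 1.1, 3.3 and 1.10]{Men}. Part (c) is due to \cite{MYY}; see also \cite[Theorem A1.3]{CZ}.
\end{proof}

\begin{theorem}\label{thm:bchm}
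\begin{enumerate}
\item[(a)] Given a projective klt pair and finitely many exceptional divisors of log discrepancy at most $1$, there is a $\Q$-factorial projective model that extracts exactly these divisors.
\item[(b)] Let $Y$ be $\Q$-factorial and projective, and let $D_i\sim_\Q K_Y+\Theta_i$ for $1\le i\le t$, with $(Y,\Theta_i)$ klt and $\Theta_i$ big. Then $\bigoplus_{m\in\Z_{\ge0}^t}H^0(Y,\lfloor\sum m_iD_i\rfloor)$ is finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Corollaries 1.4.3 and 1.1.9]{BCHM}.
\end{proof}

From here through Section \ref{sec:proof-structure}, $f$ is an int-amplified endomorphism of a projective variety $X$ of dimension $n$, and $(X,\Delta_0)$ is a klt pair. Define
\[
\Delta_{i+1}:=\frac1{\deg f}\,f_*\bigl(\Delta_i+\Ram(f)\bigr).
\]

\begin{lemma}\label{lem:boundary}
The pairs $(X,\Delta_i)$ are klt, and $K_X+\Delta_i\to0$ in $N^1(X)$. For each prime divisor $D$ over $X$, the sequence $a(D,\Delta_i)$ is bounded. If $\ord_D$ is the only preimage of $e\ord_{D'}$ under $f^j_*$, then
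\[
a(D',\Delta_{i+j})=a(D,\Delta_i)/e.
\]
\end{lemma}
\begin{proof}
For compatible canonical divisors, $f_*(K_X+\Delta_i)=(\deg f)(K_X+\Delta_{i+1})$. The left side is a norm, so it is $\Q$-Cartier. On $N^1(X)$ we have $f_*/\deg f=(f^*)^{-1}$, and the convergence follows from Theorem \ref{thm:meng}(a).

Take a model on which $D'$ is a divisor, and normalize it in the field extension given by $f$. Norms commute with this base change. If $D$ runs over the divisors above $D'$, with ramification indices $e_D$ and residue degrees $d_D$, then comparing coefficients along $D'$ gives
\[
1-a(D',\Delta_{i+1})=\frac1{\deg f}\sum_Dd_D\bigl(e_D-a(D,\Delta_i)\bigr).
\]
Since $\sum d_De_D=\deg f$, we get $a(D',\Delta_{i+1})=\sum d_D\,a(D,\Delta_i)/\deg f$. By induction, this proves the klt property and the last formula.

Finally, fix $K_X$ and a Cartier divisor $G\le K_X$. Then $K_X+\Delta_i\ge G$ for all $i$, and pulling back this inequality bounds $a(D,\Delta_i)$ from above.
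\end{proof}

\begin{lemma}\label{lem:multiplier}
If $\ord_D$ is totally periodic with multiplier $c$, then $c>1$ and $a(D,\Delta_i)\to0$.
\end{lemma}
\begin{proof}
Put $v=\ord_D$. For an ample $L$, the supremum $\tau$ of $v(s)/m$ over nonzero $s\in H^0(X,mL)$ is positive and finite. Choose $k$ as in the definition of total periodicity, and so large that $(f^k)^*L-2L$ is ample. After replacing $s$ by a power, $s^2$ divides a nonzero section $t$ of $m(f^k)^*L$. The norm of $t$ is a section of $m(\deg f^k)L$, and $c^kv(\mathrm{Nm}\,t)=(\deg f^k)v(t)$. Hence $c^k\tau\ge2\tau$. The second assertion follows from Lemma \ref{lem:boundary}.
\end{proof}

\section{Preliminaries and facts about valuations in towers}\label{sec:towers}

Let $E/E'$ be a finite extension of fields containing $\C$. A valuation $v$ of $E$ is \emph{non-split} over $E'$ if it is the only extension of $v|_{E'}$. We use the following standard facts.
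\begin{itemize}
\item[(V1)] $v$ is non-split if and only if $v(\Tr_{E/E'}h)\ge v(h)$ for all $h\in E$. Indeed, by Newton's identities, this inequality makes the valuation ring of $E$ integral over that of $E'$.
\item[(V2)] $[\Gr_vE:\Gr_vE']\le[E:E']$. Equality implies that $v$ is non-split, and the converse holds when $v$ is divisorial.
\item[(V3)] $\operatorname{trdeg}\Gr_vE\le\operatorname{trdeg}E$. If $E$ is finitely generated and $v(E^*)$ is a cyclic subgroup of $\Q$, then equality holds exactly when $v$ is divisorial, and $\Gr_vE$ is then finitely generated. Restrictions and finite extensions of divisorial valuations are divisorial.
\end{itemize}

Fix a prime $p$. A \emph{tower} is a chain $E_0\supseteq E_1\supseteq\cdots$ of fields containing $\C$ with all $[E_0:E_j]$ finite. A \emph{tail} is obtained by discarding finitely many terms, and we renumber it from $0$ when convenient. For a finitely generated group $\Gamma\subset\R$ and a field $\Omega$, let $\Omega((x^\Gamma))$ be the complete field of series having finitely many exponents below any bound.

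\begin{definition}
A valuation $v$ of $E_0$ is \emph{special} if it is divisorial, is non-split over every $E_j$, and for each $a$ satisfies $v(E_j^*)\subseteq p^av(E_0^*)$ for $j\gg0$.

An \emph{expansion} of a valuation $v$ of $E_0$ is a $\C$-embedding $E_0\to\Omega((x^\Gamma))$ inducing $v$ such that, for each $a$, the elements of $E_j$ have all their exponents in $p^a\Gamma$ for $j\gg0$.
\end{definition}

By taking leading terms, an expansion embeds $\gr_vE_0$ in $\Omega[x^\Gamma]$. The next lemma says that the remaining terms also come from $\gr_vE_0$, and that they are intrinsic.

\begin{lemma}\label{lem:unique}
Suppose that $v$ has an expansion. For $h\in E_0$ and $\gamma\in\R$, there is a unique $h_\gamma\in\gr^\gamma_vE_0$ whose image under every expansion of $v$ is the term of $h$ with exponent $\gamma$. If $h\in E_j$, then $h_\gamma\in\gr_vE_j$.
\end{lemma}
\begin{proof}
Consider two expansions. We may enlarge their groups to a common $\Gamma$ containing $\gamma$. Choose $a$ so that, in both expansions, no exponent of $h$ smaller than $\gamma$ is congruent to $\gamma$ modulo $p^a\Gamma$. Choose $j$ so that $E_j$ has exponents in $p^a\Gamma$.

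The expansions extend to the completions. Let $U$ be the maximal unramified subextension of $\hat E_0/\hat E_j$. By Hensel's lemma, $U$ also has exponents in $p^a\Gamma$. Since the residue characteristic is zero, $\hat E_0/U$ is a Kummer extension. Thus $h=\sum h_i$, where each $h_i$ has a power in $U$. All exponents of $h_i$ are then congruent to $v(h_i)$ modulo $p^a\Gamma$.

Let $h'$ be the sum of the $h_i$ with $v(h_i)\equiv\gamma$. In either expansion, $h'$ consists of the terms of $h$ with exponent congruent to $\gamma$. So $v(h')\ge\gamma$, and the class of $h'$ in $\gr_v^\gamma E_0$ works for both expansions. For the last assertion, apply this to a tail.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $\OO_0\supseteq\OO_1\supseteq\cdots$ be regular local $\C$-algebras, with local inclusions and finite residue field extensions. Suppose that $x_1^{q_j},\dots,x_r^{q_j}$ is a regular system of parameters of $\OO_j$, where $q_0=1$, $q_j\mid q_{j+1}$ and $q_j\to\infty$. Then $\hat\OO_0$ has a coefficient field $k$ such that $\OO_j\subseteq k[[x_1^{q_j},\dots,x_r^{q_j}]]$ for all $j$.

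In particular, every special valuation has an expansion.
\end{lemma}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\OO_0$. If $q_i\ge N$, the image of $\OO_i$ in $\OO_0/\mathfrak m^N$ is a field. By Hensel's lemma it lies in a unique coefficient field, which consists of the elements satisfying a separable polynomial over it. This coefficient field is independent of $i$, and the limit over $N$ gives $k$. The same construction gives coefficient fields $k_j\subset\hat\OO_j$, and the description by separable elements shows that $k_j$ maps into $k$. Since $\hat\OO_j=k_j[[x_1^{q_j},\dots,x_r^{q_j}]]$, the first assertion follows.

Let $v$ be special. After scaling, $v(E_j^*)\subseteq q_j\Z$ for powers $q_j$ of $p$ as above. Extend $v$ to $E_0(x)$ by $v(\sum h_ix^i)=\min(v(h_i)+i)$, and apply the first assertion to the valuation rings of the fields $E_j(x^{q_j})$.
\end{proof}

\section{B\"ottcher charts}\label{sec:charts}

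\subsection{The ring of sections}
The action of $f^*$ on $\operatorname{Pic}(X)$ satisfies a monic integer polynomial, since this holds on the N\'eron--Severi group and on the abelian variety $\operatorname{Pic}^0(X)$. So there is an $f^*$-stable free subgroup $\Lambda\subset\operatorname{Pic}(X)$ of finite rank that contains an ample class $L$. Choosing line bundles for a basis of $\Lambda$, we get a normal domain
\[
R=\bigoplus_{\lambda\in\Lambda}R(\lambda),\qquad R(\lambda)=H^0(X,\lambda),
\]
and an injective endomorphism $\varphi$ of $R$ given by pullback. Here $R$ is the ring of functions on a torus torsor over $X$, and $\varphi$ comes from a finite endomorphism of the torsor. Hence $R$ is integral over $\varphi(R)$. Put
\[
R_j=\varphi^j\Bigl(\bigoplus_{\lambda\in p^j\Lambda}R(\lambda)\Bigr),\qquad \K_j=\operatorname{Frac}R_j,\qquad K_j=(f^j)^*\C(X),
\]
and $R_j(\lambda)=R_j\cap R(\lambda)$. The fields $\K_j$ form a tower of transcendence degree $d=n+\operatorname{rk}\Lambda$, and
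\begin{equation}\label{eq:interleave}
R_{j+1}\subseteq\varphi(R_j)\subseteq R_j.
\end{equation}
Through $\varphi^J$, the tail starting at $J$ is the tower built from $p^J\Lambda$ in place of $\Lambda$. So whatever we prove for $R$ also applies to tails.

For a valuation $v$ of $K_0$ and $\sigma\in\Lambda^\vee_\Q$, the formula $v^\sigma(\sum s_\lambda)=\min(v(s_\lambda)+\sigma(\lambda))$, with $s_\lambda\in R(\lambda)$, defines a valuation of $\K_0$. We call $\sigma$ its \emph{shift}.

\begin{lemma}\label{lem:shift}
The special valuations of the tower $(\K_j)$ are exactly the $v^\sigma$ with $v$ special for the tower $(K_j)$.
\end{lemma}
\begin{proof}
A special valuation is invariant under the characters of $\Lambda/p^j\Lambda$, since these fix $\K_j$. Averaging over them shows that it has the form $v^\sigma$. Let $\Lambda_j=p^j(f^j)^*\Lambda$. Then $[\K_0:\K_j]=[K_0:K_j][\Lambda:\Lambda_j]$, and the same formula holds after applying $\Gr$. The value group of $v^\sigma$ on $\K_j$ is $v(K_j^*)+\sigma(\Lambda_j)$. Now use (V2).
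\end{proof}

Let $w$ be special and $s\in R(\lambda)$. The minimal polynomial $Z^r+c_1Z^{r-1}+\dots+c_r$ of $s$ over $\K_j$ satisfies
\begin{equation}\label{eq:minpoly}
c_i\in R_j(i\lambda),\qquad w(c_i)\ge i\,w(s),
\end{equation}
because $R_j$ is normal and $w$ is non-split.

\subsection{Charts and their valuations}
For a lattice $M$ and a field $\kappa$, let $\kappa(M)$ be the fraction field of $\kappa[M]=\bigoplus_{u\in M}\kappa z^u$. We call an element of $\kappa^*z^u$ a \emph{monomial of exponent $u$}.

\begin{definition}\label{def:chart}
A \emph{chart} consists of a lattice $M$, a homomorphism $\deg:M\to\Lambda_\Q$, a finitely generated extension $\kappa$ of $\C$ with $\operatorname{trdeg}\kappa(M)=d$, and an embedding of $\C$-algebras $s\mapsto\sum_{u\in M}s_u$ from $R_0$ into formal sums with $s_u\in\kappa z^u$. Writing $\supp(s)=\{u:s_u\ne0\}$, we require the following.
\begin{enumerate}
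\item[(1)] Let $\cC_j\subseteq M_\R^\vee$ be the convex cone of linear forms that are bounded below on $\supp(s)$ for each $s\in R_j$. Then $\cC_0$ has non-empty interior. This makes products of the sums well defined.
\item[(2)] If $s\in R_0(\lambda)$, then $\deg u=\lambda$ for all $u\in\supp(s)$. If $M_j$ is the group generated by the supports of the elements of $R_j$, then for each $a$ we have $M_j\subseteq p^aM$ for $j\gg0$.
\item[(3)] Let $\G_j$ be the field generated by the terms $s_u$ with $s\in R_j$. Then $\G_0=\kappa(M)$ and $[\G_0:\G_j]=[\K_0:\K_j]$.
\end{enumerate}
\end{definition}

The inclusion $R\subset\C(X)[\Lambda]$ is a chart. A chart restricts to a chart on each tail, with lattice $M_j$ of the same rank. We call a chart \emph{maximal} if $\operatorname{rk}M$ is largest among the charts on all tails. Maximal charts exist because $\operatorname{rk}M\le d$. The finite group $T_j=\Hom(M/M_j,\C^*)$ acts on $\G_0$ and fixes $\G_j$. The union of the $T_j$ is Zariski dense in the torus $\Hom(M,\C^*)$.

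Let $\Omega$ be the fraction field of the ring of formal sums on whose support every element of $\cC_0$ is bounded below. Let $\eta\in\cC_0$ be either rational or interior. Then
\[
\val_\eta\Bigl(\sum g_u\Bigr)=\min\{\eta(u):g_u\neq0\}
\]
defines a valuation of $\Omega$. We denote its restriction to $\K_0$ by $\nu_\eta$. Grouping terms according to $\eta(u)$ gives an expansion of $\nu_\eta$. If $\eta$ is interior, each group is a finite sum, so $\Gr_{\nu_\eta}\K_j\subseteq\G_j$. We say that an interior point $\xi$ is \emph{generic} if it is injective on $M$. By Lemma \ref{lem:unique},
\begin{equation}\label{eq:generic}
\Gr_{\nu_\xi}\K_j=\G_j\qquad\text{for generic }\xi.
\end{equation}
We view $\Lambda_\Q^\vee$ as a subspace of $\cC_0$ through $\deg$. Adding $\sigma\in\Lambda_\Q^\vee$ to $\eta$ adds $\sigma$ to the shift of $\nu_\eta$.

\begin{lemma}\label{lem:special}
Let $\eta\in\cC_0$ be rational, and put $\F_j=\Gr_{\nu_\eta}\K_j\subseteq\Omega$. Then $\nu_\eta$ is special. For rational $\zeta\in\Int\cC_0$, the restriction $\omega$ of $\val_\zeta$ to $\F_0$ is special on a tail of $(\F_j)$.
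\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:unique} three times: to $\nu_\eta$ on $(\K_j)$, to $\omega$ on $(\F_j)$, and to $\val_\xi$ on $(\Gr_\omega\F_j)$ for a generic $\xi$. The last graded field contains every term $s_u$. By (V3), all of these fields have transcendence degree $d$, and $\nu_\eta$ and $\omega$ are divisorial. The condition on value groups follows from (2).

For generic $\xi$, the valuation $\nu_\xi$ is non-split by \eqref{eq:generic}, (3) and (V2). Also, $\nu_\eta$ is the pointwise limit of the $\nu_{\eta+\epsilon\xi}$ as $\epsilon\to0^+$, and $\eta+\epsilon\xi$ is generic for all but countably many $\epsilon$. So $\nu_\eta$ is non-split by (V1).

It follows that $[\F_j:\F_{j+1}]=[\G_j:\G_{j+1}]$. With $\delta_j=[\G_j:\Gr_\omega\F_j]$, we get
\[
[\Gr_\omega\F_j:\Gr_\omega\F_{j+1}]=[\F_j:\F_{j+1}]\,\delta_{j+1}/\delta_j.
\]
By (V2), the sequence $\delta_j$ is non-increasing, and $\omega$ is non-split on the tail where it is constant.
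\end{proof}

\subsection{Consequences of maximality}

\begin{proposition}\label{prop:maximal}
Take a maximal chart and a rational $\xi\in\Int\cC_0$. Put $\F_j=\Gr_{\nu_\xi}\K_j$. For $s\in R_0$ and $a\in\Q$, put $s_a=\sum_{\xi(u)=a}s_u$, which lies in $\F_0$ by Lemma \ref{lem:unique}. Let $\omega$ be a valuation of $\F_0$ that is special on a tail and satisfies $\inf_a\omega(s_a)>-\infty$ for every $s\in R_0$. Then every extension of $\omega$ to $\G_0$ is $\val_\eta$ for some rational $\eta\in\cC_0$, and $\nu_\eta(s)=\min_a\omega(s_a)$.
\end{proposition}
\begin{proof}
Denote the extension by $\omega$ as well. The degree $[\G_j:\F_j]$ is finite and independent of $j$. For large $j$, restriction maps the finite set of extensions of $\omega|_{\F_j}$ to $\G_j$ onto the corresponding set for $j+1$. These maps are eventually bijective. Hence $\omega$ is special on a tail of $(\G_j)$.

It suffices to show that $\omega=\val_\eta$ on this tail for some $\eta\in M_\Q^\vee$. Indeed, $\val_\eta$ is non-split in $(\G_j)$ by (V2), so the equality then holds on $\G_0$, and the remaining assertions follow. We therefore pass to the tail.

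Now $\omega$ is invariant under every $T_j$. Averaging gives $\omega(\sum g_u)=\min\omega(g_u)$ on $\kappa[M]$. We are done if $\omega$ is trivial on $\kappa$, so suppose that it is not. Then $\Gr_\omega\G_0=\kappa'(M')$, where $\kappa'$ is the residue field of $\omega|_\kappa$ and
\[
M'=\{(u,\omega(g)):u\in M,\ g\in\kappa^*z^u\}
\]
has rank $\operatorname{rk}M+1$. By Lemmas \ref{lem:exist} and \ref{lem:unique}, each $g\in\G_0$ has an intrinsic expansion $\sum_bg_b$ with $g_b\in\gr^b_\omega\G_0$. Being intrinsic, it commutes with the groups $T_j$. So if $g$ is a monomial of exponent $u$, then $g_b$ is zero or a monomial of exponent $(u,b)$.

We claim that $s\mapsto\sum_{u,b}(s_u)_b$ is a chart. For fixed $s$, the numbers $\omega(s_u)$ are bounded below by hypothesis. So the new cone contains $\cC_0\times\R_{\ge0}$, which gives (1). Condition (2) holds because $\omega$ is special. The new terms of the elements of $R_j$ lie in $\Gr_\omega\G_j$. They generate this field, because every monomial of $\G_j$ is a quotient of two old terms by \eqref{eq:generic}. So (3) follows from (V2). This contradicts maximality.
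\end{proof}

\begin{lemma}\label{lem:compare}
Consider two maximal charts on $R_0$, with primes marking the data of the second. Let $\xi\in\Int\cC_0$ and $\xi'\in\cC_0'$ be rational, with $\nu_\xi=\nu'_{\xi'}$. Then there is an isomorphism $g:M\to M'$ such that $\xi'\circ g=\xi$ and $g(\supp s)=\supp's$ for all $s\in R_0$.
\end{lemma}
\begin{proof}
The field $\F_0=\Gr_{\nu_\xi}\K_0$ embeds in both $\G_0$ and $\Omega'$. By Lemma \ref{lem:unique}, the two charts give the same elements $s_a\in\F_0$.

Let $\zeta'\in\Int\cC_0'$ be generic, and choose rational interior points $\zeta_i'\to\zeta'$. By Lemma \ref{lem:special} and Proposition \ref{prop:maximal}, we have $\val_{\zeta_i'}=\val_{\zeta_i}$ on $\F_0$ for some $\zeta_i\in\cC_0$. Each $z^u$ is algebraic over $\F_0$, so $|\zeta_i(u)|$ is bounded in terms of the values of the coefficients of its minimal polynomial. These values converge. Hence a subsequence of the $\zeta_i$ tends to some $\zeta\in\overline{\cC_0}$, and $\val_\zeta=\val_{\zeta'}$ on $\F_0$. For $t>0$ we obtain
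\[
\nu_{\zeta+t\xi}(s)=\min_a\bigl(\val_\zeta(s_a)+ta\bigr)=\nu'_{\zeta'+t\xi'}(s).
\]

For all but countably many $t$, the point $\zeta'+t\xi'$ is generic. The value group then has rank $\operatorname{rk}M'=\operatorname{rk}M$, so $\zeta+t\xi$ is generic too. Identifying both lattices with the value group gives an isomorphism $g_t$ with $(\zeta'+t\xi')\circ g_t=\zeta+t\xi$. It matches the supports by Lemma \ref{lem:unique}. There are only countably many isomorphisms, so the same $g$ occurs for two values of $t$. Thus $\xi'\circ g=\xi$.
\end{proof}

\section{Proof of the key proposition}\label{sec:key}

Fix a rational polyhedral cone $\Sigma\subset\Lambda_\R$ that has $L$ in its interior and whose nonzero elements are ample. Put $S_j=\bigoplus_{\lambda\in\Sigma}R_j(\lambda)$. Its fraction field is $\K_j$.

\subsection{The Rees algebra of two valuations}
Let $v$ and $w$ be special valuations of $(\K_j)$ with values in $\Z$. Choose powers $1=q_0\le q_1\le\cdots$ of $p$, tending to infinity, such that $v$ and $w$ map $\K_j^*$ into $q_j\Z$. Define
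\[
S_j^{a,b}=\{s\in S_j:v(s)\ge a,\ w(s)\ge b\},\qquad \cR_j=\bigoplus_{a,b\in q_j\Z}S_j^{a,b}\,x^{-a}y^{-b}.
\]
When we pass to the tail starting at $J$, we divide $v$, $w$ and the $q_j$ by $q_J$, and rename $x^{q_J},y^{q_J}$ as $x,y$. The ring $\cR_0/(x)$ is a subring of $(\gr_vS_0)[y^{\pm1}]$, and equals it after inverting $y$. So $x$ is a prime element, and the order of vanishing along it restricts to $v$ on $S_0$. The same holds for $y$ and $w$, and on every tail.

\begin{lemma}\label{lem:rees}
On every sufficiently late tail, the following hold.
\begin{enumerate}
\item[(a)] All $\cR_j$ are finitely generated, and $\cR_0$ is finite over $\cR_j$.
\item[(b)] Let $\fp\subset\cR_0$ be a minimal prime over $(x,y)$, and let $\OO_j$ be the localization of $\cR_j$ at $\fp\cap\cR_j$. Then $\OO_j$ is regular with parameters $x^{q_j},y^{q_j}$, and $\OO_0$ is finite over $\OO_j$.
\end{enumerate}
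\end{lemma}
\begin{proof}
(a) Passing to the tail at $J$ replaces $v|_{K_0}$ and $w|_{K_0}$ by their images under $f_*^J$. The ramification indices tend to infinity with $J$. By Lemma \ref{lem:boundary}, we may thus assume that the corresponding prime divisors have log discrepancy at most $1/2$ with respect to $\Delta_i$ for all large $i$. A trivial restriction contributes no divisor. Let $\mu:Y\to X$ be a $\Q$-factorial model extracting the exceptional ones among them, as in Theorem \ref{thm:bchm}(a). The crepant pullbacks $(Y,\Delta_i^Y)$ are klt pairs, with coefficient at least $1/2$ along our divisors.

The shifts only change the grading of $\cR_0$, so we may take them to be zero. Then $\cR_0$ is generated by $x$, $y$ and its part with $a,b\ge0$. The degrees $(\lambda,a,b)$ occurring in this part lie in a rational polyhedral cone on which $\lambda\in\Sigma$ and $a,b$ are bounded by a linear function of $\lambda$. For a trivial valuation, the corresponding coordinate is zero on the cone. The piece of degree $(\lambda,a,b)$ is $H^0(Y,\lfloor\mu^*\lambda-D(a,b)\rfloor)$, where $D(a,b)$ is an effective combination of our divisors that is piecewise linear in $(a,b)$.

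Subdivide the cone into finitely many simplicial cones on which $D$ is linear. Choose rational generators of their rays so small that $D(a,b)$ has coefficients at most $1/2$. Then choose $i$ so large that $\lambda-(K_X+\Delta_i)$ is ample for each generator. For a general effective $\Q$-divisor $H$ in this class,
\[
\mu^*\lambda-D(a,b)\sim_\Q K_Y+\bigl(\Delta_i^Y-D(a,b)+\mu^*H\bigr),
\]
and the boundary on the right is big and klt. Finite generation of a ring of sections is unaffected by passing to a sublattice of finite index. So $\cR_0$ is finitely generated by Theorem \ref{thm:bchm}(b).

Applying \eqref{eq:minpoly} to $s^{q_j}$ shows that $\cR_0$ is integral over $\cR_j$. It is therefore finite over $\cR_j$, and $\cR_j$ is finitely generated by the Artin--Tate lemma.

(b) Put $\cB_j=\cR_j/(x^{q_j},y^{q_j})$. Its graded pieces are $S_j^{a,b}/(S_j^{a+1,b}+S_j^{a,b+1})$. By (V1), the normalized trace is a retraction $S_0\to S_j$ that respects both filtrations. So $\cB_j\to\cB_0$ is injective.

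Suppose that the $N$-th power of the nilradical of $\cB_0$ is zero, and let $I=(x,y)\cR_0$. If $h\in\cR_j$ is nilpotent in $\cB_j$, then $h^N\in I^{q_j}$. So $h$ lies in the integral closure of $I^{\lfloor q_j/N\rfloor}$. For large $j$, this integral closure is contained in $I$, by finiteness of the normalization of $\cR_0[It]$. Then $h=0$ in $\cB_0$, and hence in $\cB_j$. Thus $\cB_j$ is reduced for large $j$.

The minimal primes over $(x^{q_j},y^{q_j})$ have height two, since $x^{q_j}$ is a prime element not dividing $y^{q_j}$. Their local rings are therefore regular. Contraction maps the finite set of these primes for $j$ onto the set for $j+1$, and every prime above one of the latter belongs to the former. These maps are eventually bijective. On the corresponding tail, $\fp$ is the only prime above $\fp\cap\cR_j$, so $\OO_0$ is finite over $\OO_j$.
\end{proof}

\subsection{Cones of leading exponents}
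Fix a maximal chart, and let $\cC=\bigcup_j\cC_j$. This is an increasing union of convex cones, so $\Int\cC=\bigcup\Int\cC_j$. For a rational $\xi\in\Int\cC_j$, let $Q_\xi\subset M_\R$ be the closed convex cone generated by the exponents occurring in the subring $\gr_{\nu_\xi}S_j$ of $\kappa[M]$. Put
\[
P_\xi=\{u\in Q_\xi:\deg u=L\}.
\]

\begin{lemma}\label{lem:Q}
The cone $Q_\xi$ does not depend on $j$, and $P_\xi$ is a rational polytope that meets the interior of $Q_\xi$ in $M_\R$. For each rational $u\in P_\xi$ and some $m\ge1$, there is a monomial of $\G_j$ with exponent $mu$ that is integral over $\gr_{\nu_\xi}S_j$.
\end{lemma}
\begin{proof}
We may take $j=0$. By \eqref{eq:minpoly}, $\gr S_0$ is integral over $\gr S_i$ for every $i$. So a monomial valuation is non-negative on one of these rings if and only if it is non-negative on the other. By duality, they define the same cone.

For large $i$, the ring $\gr S_i$ is finitely generated by Lemma \ref{lem:rees}(a), and its generators can be taken to have nonzero degree in $\Sigma$. Hence $Q_\xi$ is rational polyhedral and $P_\xi$ is compact. The cone spans $M_\R$ because $\gr S_i$ has transcendence degree $d$. It maps onto $\Sigma$, so $P_\xi$ meets its interior.

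The integral closure of $\gr S_0$ in $\kappa[M]$ equals that of $\gr S_i$, so it is stable under every $T_i$. Therefore it contains the terms of its elements. A product of powers of such terms is the required monomial.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\xi\in\Int\cC$ and $u\in P_\xi$ be rational, and let $w$ be a special valuation of a tail of $(\K_j)$. For every sufficiently large $j$, there are a rational $\eta\in\cC_j$ with $\nu_\eta=w$ on $\K_j$, an integer $m\ge1$, and a section $s\in R_j(mL)$ such that
\[
mu\in\supp(s),\qquad \nu_\xi(s)=m\,\xi(u),\qquad \nu_\eta(s)=m\,\eta(u).
\]
\end{proposition}
\begin{proof}
Put $v=\nu_\xi$ and $\F_j=\Gr_v\K_j$. After scaling $\xi$ and $w$ and passing to a tail, we may assume that $\xi\in\Int\cC_0$ and that Lemma \ref{lem:rees} holds. We prove the assertion for $j=0$.

\textbf{Step 1.} \emph{Choosing a component of the central fiber.}
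Let $\cA=\cR_0/(x)$, and let $\overline\cA$ be its normalization in the finite extension $\G_0(y)$ of $\F_0(y)$. Let $g$ be a monomial of exponent $eu$, with $e\ge1$, given by Lemma \ref{lem:Q}. Then $g\in\overline\cA[1/y]$. The element $y$ is not a unit, since the part of $\cA$ of $\Lambda$-degree zero is $\C[y]$. Among the height one primes of $\overline\cA$ containing $y$, choose $\fP$ minimizing
\[
b=\ord_\fP(g)/\ord_\fP(y).
\]
After replacing $g$ by a power, $b$ is an integer and $gy^{-b}\in\overline\cA\setminus\fP$. A homogeneous integral equation for this element reads
\begin{equation}\label{eq:integral}
g^r+\bar t_1g^{r-1}+\dots+\bar t_r=0,
\end{equation}
where each nonzero $\bar t_i$ is the $v$-initial form of a section $t_i\in R_0(ieL)$ with $v(t_i)=ie\,\xi(u)$ and $w(t_i)\ge ib$.

The preimage $\fp\subset\cR_0$ of $\fP$ is minimal over $(x,y)$. Let $\OO_j$ be the local rings of Lemma \ref{lem:rees}(b). Some $\bar t_iy^{-ib}$ lies outside $\fP$, so this $t_i$ is a unit of $\OO_0[1/xy]$. Every element of $R_0$ lands in $S_0$ after multiplication by a power of $t_i$. Hence
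\begin{equation}\label{eq:nopoles}
R_0\subset\OO_0[1/xy].
\end{equation}

\textbf{Step 2.} \emph{The induced valuation.}
The discrete valuation ring $\OO_0/(x)$ defines a divisorial valuation $\omega$ of $\F_0(y)$ with $\omega(y)=1$. Since $\fp$ is homogeneous, we have $\omega(\sum h_iy^i)=\min(\omega(h_i)+i)$ for $h_i\in\F_0$. The ring $\OO_0/(x)$ is finite over the discrete valuation ring $\OO_j/(x^{q_j})$, which has fraction field $\F_j(y^{q_j})$ and uniformizer $y^{q_j}$. So $\omega$ is non-split over that field and maps it into $q_j\Z$. It follows that $\omega|_{\F_0}$ is special for $(\F_j)$.

By Lemma \ref{lem:exist}, $\hat\OO_0=k[[x,y]]$ with $\OO_j\subseteq k[[x^{q_j},y^{q_j}]]$. Thus $\K_0\to k((y))((x))$ is an expansion of $v$. By Lemma \ref{lem:unique}, the coefficient of $x^a$ in $s\in R_0$ is the image of the element $s_a$ given by the chart. Its order in $y$ is $\omega(s_a)$. By \eqref{eq:nopoles}, $s$ lies in $k[[x,y]][1/xy]$, and therefore
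\[
\min_a\omega(s_a)=\ord_y(s)=w(s).
\]

\textbf{Step 3.} \emph{Conclusion.}
The valuation $\ord_\fP/\ord_\fP(y)$ extends $\omega$. By Proposition \ref{prop:maximal}, its restriction to $\G_0$ is $\val_\eta$ for a rational $\eta\in\cC_0$, and $\nu_\eta=w$. In particular, $b=e\,\eta(u)$. The term $g^r$ in \eqref{eq:integral} must cancel, so some $\bar t_i$ has a term of exponent $ieu$. Then
\[
ib\le w(t_i)\le\eta(ieu)=ib.
\]
We take $s=t_i$ and $m=ie$.
\end{proof}

\section{The symmetry group of a maximal chart}\label{sec:W}

Let $W_j$ be the group of $g\in\GL(M_\Q)$ such that $g(\supp s)=\supp s$ for all $s\in R_j$, and let $W=\bigcup W_j$. An element of $W_j$ preserves $\deg$ and the lattice $M_j$, so it has determinant $\pm1$. Under the dual action it preserves $\cC_j$, and it satisfies $\nu_{g\eta}=\nu_\eta$ on $\K_j$ and $Q_{g\xi}=gQ_\xi$.

Suppose that $w=\nu_{\xi'}$ in Proposition \ref{prop:key}, with $\xi'\in\Int\cC$ rational. Then $\eta\in W_j\xi'$ by Lemma \ref{lem:compare}, and $u\in P_\eta$. Hence, for rational $\xi,\xi'\in\Int\cC$,
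\begin{equation}\label{eq:cover}
P_\xi\cap M_\Q\subseteq\bigcup_{g\in W}gP_{\xi'}.
\end{equation}
Put $\tau(\xi)=\max_{u\in P_\xi}\xi(u)$. This function is $W$-invariant.

\begin{lemma}\label{lem:top}
For rational $\xi\in\Int\cC$, the maximum $\tau(\xi)$ is attained at a rational point fixed by $W$.
\end{lemma}
\begin{proof}
The fixed subspaces of the $W_j$ decrease, so they stabilize. Put $v=\nu_\xi$ and $\tau=\tau(\xi)$. After passing to a tail and scaling, we may assume that $\xi\in\Int\cC_0$ is integral and that $W_0$ and $W$ have the same fixed points. By Proposition \ref{prop:key}, we may also assume that some $s\in R_0(mL)$ has $v(s)=m\tau$. Note that $v(t)\le i\tau$ for every nonzero $t\in R_0(iL)$.

Let $F(Z)=\sum c_iZ^{r-i}$ be the minimal polynomial of $s$ over $\K_j$. By \eqref{eq:minpoly}, $v(c_i)=im\tau$ whenever $c_i\ne0$. Similarly, the nonzero section $F'(s)$ of $(r-1)mL$ has value exactly $(r-1)m\tau$.

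Choose $q_j\to\infty$ with $\xi(M_j)\subseteq q_j\Z$. In the expansion $\K_0\subset\G_0((x))$ of $v$, the series $x^{-m\tau}s$ is a root of the polynomial with coefficients $x^{-im\tau}c_i\in\G_0[[x^{q_j}]]$. This root is simple modulo $x$. By Hensel's lemma it lies in $\G_0[[x^{q_j}]]$. Since $j$ is arbitrary, it is constant.

Thus $s$ equals its $\xi$-initial form. Its support is a finite $W_0$-invariant subset of $mP_\xi$ on which $\xi=m\tau$. The barycenter of this set, divided by $m$, is the required point.
\end{proof}

\begin{proposition}\label{prop:finite}
The group $W$ is finite.
\end{proposition}
\begin{proof}
Fix rational points $\xi\in\Int\cC$ and $u\in P_\xi\cap\Int Q_\xi$. We first show that
\begin{equation}\label{eq:proper}
\{g\in W:(g\xi)(u)\le t\}\text{ is finite for every }t\in\R.
\end{equation}
Write $\xi=\sum\xi_i$, where the $\xi_i\in\Int\cC$ form a basis of $M_\Q^\vee$. Let $\sigma_i$ be the shift of $\nu_{\xi_i}$ on a tail. If $g\in W_j$ with $j$ large and $u'$ is an exponent of $s\in R_j(\lambda)$, then
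\[
(g\xi_i)(u')\ge\nu_{\xi_i}(s)\ge\sigma_i(\lambda).
\]
So the forms $g\xi_i-\sigma_i$ are non-negative on $Q_\xi$. An upper bound for their sum at the interior point $u$ therefore bounds all of them. Since $\det g=\pm1$, the set in \eqref{eq:proper} is relatively compact in $\GL(M_\R)$.

The first inequality above also shows that $g\xi_i\ge\xi_i$ on $Q_{\xi_i}$. By symmetry, $\xi_i\ge g\xi_i$ on $gQ_{\xi_i}$. If $g$ is close to the identity, these two cones share an open set, so $g\xi_i=\xi_i$ for all $i$. Hence $W$ is discrete, and \eqref{eq:proper} follows.

Now take distinct $g_1,\dots,g_N\in W$, and put $\eta=\frac1N\sum g_i\xi\in\Int\cC$. Let $u_*\in P_\eta$ be given by Lemma \ref{lem:top}. Since $u_*$ is fixed by $W$, it lies in $P_\xi$ by \eqref{eq:cover}, and
\[
\tau(\eta)=\eta(u_*)=\xi(u_*)\le\tau(\xi).
\]
By \eqref{eq:cover} again, $u\in P_{g\eta}$ for some $g\in W$. Hence
\[
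\frac1N\sum_{i=1}^N(gg_i\xi)(u)=(g\eta)(u)\le\tau(\eta)\le\tau(\xi).
\]
If $N$ could be arbitrarily large, the left side would tend to infinity by \eqref{eq:proper}. So $W$ is finite.
\end{proof}

By \eqref{eq:cover}, the compact set $P=\bigcup_{g\in W}gP_\xi$ is independent of $\xi$. For rational $\eta\in\cC_j$ and nonzero $s\in R_j(mL)$, we have
\begin{equation}\label{eq:PL}
\nu_\eta(s)=\min\{\eta(u):u\in\supp(s)\cap mP\},
\end{equation}
which is a minimum over a finite set. For interior $\eta$ this holds by the definition of $P_\eta$. The general case follows by approaching $\eta$ along a segment from the interior.

A \emph{germ} on a tower is a special valuation of a tail, where two such valuations are identified if they agree on a later tail.

\begin{proposition}\label{prop:bijection}
The map $\eta\mapsto\nu_\eta$ induces a bijection from $(\cC\cap M_\Q^\vee)/W$ to the set of germs on $(\K_j)$.
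\end{proposition}
\begin{proof}
The map is well defined by Lemma \ref{lem:special} and surjective by Proposition \ref{prop:key}. Suppose that $\eta_1$ and $\eta_2$ define the same germ. Fix a rational $\xi\in\Int\cC$, let $\beta=\max_P|\xi|$, and put $\xi_i=\eta_i+\epsilon\xi$ for rational $\epsilon>0$. By \eqref{eq:PL}, for large $j$,
\[
|\nu_{\xi_1}(s)-\nu_{\xi_2}(s)|\le2\epsilon\beta m\qquad\text{for all nonzero }s\in R_j(mL).
\]
Let $u\in P_\xi$ be rational. By \eqref{eq:cover}, $u\in P_{g_1\xi_1}$ for some $g_1\in W$. Apply Proposition \ref{prop:key} to $g_1\xi_1$, $u$ and $\nu_{\xi_2}$. We get $g_2\in W$ with $|(g_1\xi_1-g_2\xi_2)(u)|\le2\epsilon\beta$.

Let $\epsilon\to0$. Since $W$ is finite, some form $g_1\eta_1-g_2\eta_2$ vanishes at $u$. There are finitely many such forms, so one of them vanishes on all of $P_\xi$. It then vanishes on $\ker(\deg)$, so it is a shift. This shift is zero because $g_1\eta_1$ and $g_2\eta_2$ define the same germ.
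\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:structure}}\label{sec:proofs}

\subsection{Totally periodic valuations}\label{sec:proof-structure}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
If $\cE_c(f)$ contains only the trivial valuation, take $r=0$. Otherwise some power of $c$ is a ramification index, and it is greater than $1$ by Lemma \ref{lem:multiplier}. Let $p$ be a prime dividing it. Then every element of $\cE_c(f)$ is special for $(K_j)$. Fix a maximal chart for this $p$.

We first linearize $f$. The map $s\mapsto\sum\varphi(s)_u$ is another maximal chart, with the same $M_\Q$, $\cC$ and $W$ and with degree map $(f^*)^{-1}\circ\deg$. This follows from \eqref{eq:interleave}. For condition (3), note that its fields of terms are the $\Gr_{\nu_\xi}\varphi(\K_j)$ for generic $\xi$, by Lemma \ref{lem:unique}, and that equality in (V2) passes to intermediate fields. The valuations of this chart are the $\nu_\eta\circ\varphi$. By Proposition \ref{prop:key}, each of them with $\eta$ rational also comes from the first chart, on a tail. Lemma \ref{lem:compare} then gives an automorphism of $M_\Q$ carrying $\supp(s)$ to $\supp(\varphi(s))$ for all $s$ in some $R_j$. Its transpose $A$ preserves $\cC$ and $\Lambda_\Q^\vee$, normalizes $W$, and satisfies
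\[
\nu_{A\eta}=\nu_\eta\circ\varphi.
\]

Put $\overline N=M_\Q^\vee/\Lambda_\Q^\vee$, which has dimension at most $n$, and let $\overline C\subseteq\overline N$ be the image of $\cC\cap M_\Q^\vee$. By Lemma \ref{lem:shift} and Proposition \ref{prop:bijection}, $\overline C/W$ is the set of germs on $(K_j)$, and $A$ acts on it as $f_*$.

The set $\cE_c(f)$ injects into the set of germs, because its elements are non-split. Its image consists of the germs $v$ with $f_*^kv=c^kv$ for some $k\ge1$. Indeed, for such a germ and a large multiple $j$ of $k$, the valuation
\begin{equation}\label{eq:descend}
h\longmapsto c^{-j}\,v\bigl((f^j)^*h\bigr)
\end{equation}
lies in $\cE_c(f)$ and has germ $v$.

The image thus corresponds to the $\eta\in\overline C$ with $A^k\eta\in c^kW\eta$ for some $k$. Since $W$ is finite, a power of $A$ centralizes $W$. So this condition means that $A^m\eta=c^m\eta$ for some $m\ge1$. The vectors with this property form a subspace $N\subseteq\overline N$ stable under $A$ and $W$. Take $C=\overline C\cap N$, and restrict $A$ and $W$ to $N$. Finally, a finitely generated subcone of $C$ lifts to a single $\cC_j$, so piecewise linearity follows from \eqref{eq:PL} and \eqref{eq:descend}.
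\end{proof}

\subsection{Eventually regular maps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Optimality was shown in Example \ref{ex:sharp}. Put $f=\Phi^k$ and $\ell=\ell(n)$.

\textbf{Step 1.} \emph{A regular model of klt type.}
We use the construction of \cite[Proposition 2.12]{FK} and \cite[Proposition 7.1]{Sal}. Let $\hat X$ be the normalization of the closure of $\{(x,\Phi(x),\dots,\Phi^{k-1}(x))\}$ in $X^k$, with first projection $\pi$. The map $(x_1,\dots,x_k)\mapsto(x_2,\dots,x_k,f(x_1))$ induces an endomorphism $F$ of $\hat X$ lifting $\Phi$. If $H$ and $f^*H-H$ are ample, then so are $\hat H=\sum_{i<k}(\pi F^i)^*H$ and $(F^k)^*\hat H-\hat H$. So $F$ is int-amplified by Theorem \ref{thm:meng}(a).

Since $F$ and $f$ are finite, a prime divisor of $\hat X$ is $\pi$-exceptional exactly when its image under $F^k$ is. The finitely many exceptional divisors are therefore totally periodic. By Lemma \ref{lem:multiplier}, the crepant pullback of $\Delta_i$ to $\hat X$ is effective for large $i$. So $\hat X$ is of klt type.

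By Theorem \ref{thm:meng}, an iterate of $F$ lifts to an int-amplified endomorphism of a small $\Q$-factorialization $X_1$ of $\hat X$. Let $X_1\dra\cdots\dra X_t=B$ and $b:X_1\to B$ be given by part (b) of that theorem, and put $V=N^1(X_1)$. Since $\hat X$ has rational singularities, $V$ is the space of Weil $\Q$-divisors on $\hat X$ modulo the numerically trivial $\Q$-Cartier ones. Hence $F^*$ acts invertibly on $V$. The subspace $U=\pi^*N^1(X)$ is stable under $(F^*)^k$. Put
\[
V_0=\bigcap_{i=0}^{k-1}(F^*)^iU,
\]
which is stable under $F^*$.

\textbf{Step 2.} \emph{We have $b^*N^1(B)\subseteq V_0$.}
It suffices to show that every rational map $b\circ\Phi^i:X\dra B$ is a morphism; compare \cite[Section 5]{MZ}. Let $Z\to B$ be the cover by an abelian variety. Because $F$ is finite and $b$ is equidimensional, no prime divisor of $X$ is mapped into a subset of codimension two in $B$. The normalized pullback of $Z\to B$ therefore gives a finite cover $X'\to X$ that is \'etale in codimension one. So $X'$ is of klt type and has rational singularities, and the rational map $X'\dra Z$ is a morphism. The graph of $b\circ\Phi^i$ is then finite and birational over the normal variety $X$, which proves the claim.

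\textbf{Step 3.} \emph{The eigenvalues of $(F^*)^\ell$ on $V/V_0$ are positive.}
Let $V_1\subseteq V$ be the span of the totally periodic prime divisors. By Corollary \ref{cor:period}, each of them is an eigenvector of $(F^*)^\ell$ with a positive eigenvalue. It remains to treat $V/(V_0+V_1)$.

Let $r_i$ be the dimension of $N^1(X_i)$ modulo the totally periodic divisors and the classes from $B$. Pullbacks and strict transforms of totally periodic divisors are combinations of totally periodic divisors. The exceptional divisor of a divisorial contraction in our sequence is also totally periodic. So $r_i\le r_{i+1}$ at a birational step, and $r_i\le r_{i+1}+1$ at a Fano contraction. There are at most $n$ Fano contractions. By Step 2,
\[
\dim V/(V_0+V_1)\le r_1\le n.
\]
Each contraction has relative Picard number one, and an iterate of $F$ acts on its relative N\'eron--Severi space by a positive rational number. Flips induce equivariant isomorphisms on $N^1$. Thus every eigenvalue of $F^*$ on $V/(V_0+V_1)$ has degree at most $n$ and has a power in $\Q_{>0}$. Its $\ell$-th power is positive by Remark \ref{rem:ell}.

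\textbf{Step 4.} \emph{Conclusion.}
A linear map with positive eigenvalues is a real polynomial in its $k$-th power. Since $U/V_0$ is stable under $(F^*)^{k\ell}$, it is stable under $(F^*)^\ell$. For an ample $H$ on $X$, the class $(\pi F^\ell)^*H$ therefore lies in $\pi^*N^1(X)$. Hence $\pi F^\ell$ contracts every curve contracted by $\pi$. By the rigidity lemma it factors through $\pi$, which means that $\Phi^\ell$ is regular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fano}]
Let $f$ be int-amplified, and take $\Phi=f$ and $k=1$ above. The cover $X'$ in Step 2 is of Fano type, so it has no non-constant map to an abelian variety. Thus $B$ is a point, and Step 3 applies with $0$ in place of $V_0$. So $(f^\ell)^*$ has positive eigenvalues. It permutes the finitely many extremal rays of the nef cone, and as in Step 4 it must fix each of them.

For large $N$, the map $g\circ f^{N\ell}$ is int-amplified by Theorem \ref{thm:meng}(a), and it permutes these rays in the same way as $g$. Applying the previous paragraph to this map, we see that $(g^\ell)^*$ fixes every ray. The rays are rational and span $N^1(X)$, which proves the corollary.
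\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[ABB+23]{ABB} K. Ascher, D. Bejleri, H. Blum, K. DeVleming, G. Inchiostro, Y. Liu, and X. Wang, \emph{Moduli of boundary polarized Calabi--Yau pairs}, arXiv:2307.06522.

\bibitem[BJ00]{BJ} E. Bedford and M. Jonsson, \emph{Dynamics of regular polynomial endomorphisms of $\C^k$}, Amer. J. Math. 122 (2000).

\bibitem[BGR24]{BGR} J. Bell, D. Ghioca, and Z. Reichstein, \emph{Rational self-maps with a regular iterate on a semiabelian variety}, J. Number Theory 260 (2024).

\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BL26]{BL} H. Blum and Y. Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

\bibitem[BX19]{BX} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).

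\bibitem[BEK12]{BEK} X. Buff, A. Epstein, and S. Koch, \emph{B\"ottcher coordinates}, Indiana Univ. Math. J. 61 (2012).

\bibitem[CX20]{CX} S. Cantat and J. Xie, \emph{Birational conjugacies between endomorphisms on the projective plane}, arXiv:2006.00051.

\bibitem[CL26]{CL} W. Chang and Y. Luo, \emph{Sharp bounds for totally invariant cycles of projective varieties}, arXiv:2607.27738.

\bibitem[CZ25]{CZ} W. Chang and D.-Q. Zhang, \emph{Log Calabi--Yau structure of algebraic varieties admitting a polarized endomorphism}, arXiv:2509.17927.

\bibitem[FJ11]{FJ} C. Favre and M. Jonsson, \emph{Dynamical compactifications of $\C^2$}, Ann. of Math. 173 (2011).

\bibitem[FK25]{FK} C. Favre and A. Kuznetsova, \emph{Families of automorphisms on abelian varieties}, Math. Ann. 391 (2025).

\bibitem[KT25]{KT} T. Kawakami and B. Totaro, \emph{Endomorphisms of varieties and Bott vanishing}, J. Algebraic Geom. 34 (2025).

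\bibitem[LM26]{LM} Y. Luo and S. Meng, \emph{Totally invariant subvarieties of $\mathbf P^n$}, arXiv:2610.10103.

\bibitem[Men20]{Men} S. Meng, \emph{Building blocks of amplified endomorphisms of normal projective varieties}, Math. Z. 294 (2020).

\bibitem[MZ18]{MZ} S. Meng and D.-Q. Zhang, \emph{Building blocks of polarized endomorphisms of normal projective varieties}, Adv. Math. 325 (2018).

\bibitem[MYY24]{MYY} J. Moraga, J. I. Y\'a\~nez, and W. Yeong, \emph{Polarized endomorphisms of log Calabi--Yau pairs}, arXiv:2406.18092.

\bibitem[Sal25]{Sal} S. Saleh, \emph{Rational self-maps of projective surfaces with a regular iterate}, arXiv:2509.05194.

\bibitem[Yos21]{Yos21} S. Yoshikawa, \emph{Structure of Fano fibrations of varieties admitting an int-amplified endomorphism}, Adv. Math. 391 (2021).

\bibitem[Yos26]{Yos26} S. Yoshikawa, \emph{Construction of log Calabi--Yau boundaries from int-amplified endomorphisms}, arXiv:2610.09437.

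\bibitem[Zho21]{Zho} G. Zhong, \emph{Totally invariant divisors of int-amplified endomorphisms of normal projective varieties}, J. Geom. Anal. 31 (2021).

\end{thebibliography}
\end{document}
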